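\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{longtable}

\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Proj}{Proj}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\HH{\mathbb H}
\def\fg{\mathfrak g}
\def\fk{\mathfrak k}
\def\fp{\mathfrak p}
\def\fm{\mathfrak m}
\def\cN{\mathcal N}
\def\cF{\mathcal F}
\def\cT{\mathcal T}
\def\phi{\varphi}
\def\co{\colon\thinspace}
\newcommand{\tp}[1]{{}^t\!{#1}}

\numberwithin{equation}{section}

\begin{document}

\title[Depth of the ring of Siegel modular forms]{The depth of the ring of Siegel modular forms}
\author{Claude}
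\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for $g\geq 17$ the graded ring of modular forms for $\Sp(2g,\Z)$, or for any of its subgroups of finite index, has depth exactly $2$, the smallest value allowed by normality.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a subgroup of finite index in $\Gamma_g=\Sp(2g,\Z)$. The Siegel modular forms of integral weight for $\Gamma$ make up a finitely generated normal graded domain $R(\Gamma)$ of dimension $\frac12g(g+1)+1$, and $\Proj R(\Gamma)$ is the Satake compactification of $\Gamma\backslash\HH_g$ (see \cite{BB}, \cite{F3}). Eichler \cite{E} asked whether rings of this kind are Cohen--Macaulay, that is, free over a Noether normalization. The invariant behind this question is the depth of $R(\Gamma)$, the maximal length of a regular sequence of modular forms of positive weight. It is at least $2$ by normality, and it equals the dimension precisely in the Cohen--Macaulay case.

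The ring $R(\Gamma_g)$ is Cohen--Macaulay for $g\leq3$. This is classical for $g=1$ and is due to Igusa \cite{I} and Runge \cite{R} for $g=2$ and $g=3$. The first negative answer to Eichler's question was given by Freitag \cite{F1} for Hilbert modular forms. Tsuyumine \cite{Ts1,Ts2} then proved that $R(\Gamma_g)$ is not Cohen--Macaulay for $g\geq4$, and obtained the same conclusion for many congruence subgroups. As far as we know, the depth of $R(\Gamma_g)$ has not been determined for any $g\geq4$.

The purpose of this note is to determine it for all but finitely many $g$.

\begin{thm}\label{main}
If $g\geq17$, then $R(\Gamma)$ has depth $2$ for every subgroup $\Gamma$ of finite index in $\Gamma_g$. More precisely, let $k$ be the integer with $k\equiv2\pmod4$ and $g+3\leq2k\leq g+10$. Then
$$H^1\bigl(\Proj R(\Gamma),\mathcal O(k)\bigr)\neq0,$$
and the dimension of this space is at least $g^{(1/4-o(1))g^2}$ as $g\to\infty$.
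\end{thm}

In low genus the same phenomenon occurs as soon as a suitable level structure is added.

\begin{thm}\label{level}
If $g\geq2$, then $R(\Gamma)$ has depth $2$ for every subgroup $\Gamma$ of finite index in the principal congruence subgroup $\Gamma_g(84)$.
\end{thm}

Both theorems are deduced in Section~\ref{proofmain} from three propositions, whose proofs take up the rest of the paper. They have the following consequence.

\begin{cor}
Let $\Gamma$ be as in Theorem~\ref{main} or Theorem~\ref{level}. Then $R(\Gamma)$ has projective dimension $\frac12g(g+1)-1$ over each of its graded Noether normalizations. Moreover, there is no non-zero modular form $h$ of positive weight for which $R(\Gamma)/(h)$ is normal.
\end{cor}
\begin{proof}
The first assertion is the Auslander--Buchsbaum formula. The ring $R(\Gamma)/(h)$ has depth $1$ and dimension at least $3$, so it violates Serre's condition $(S_2)$.
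\end{proof}

The cohomology classes come from vector-valued theta series of lattices of rank $m=g+r-1$, where $0\leq r<g$. Such a series $\vartheta$ is annihilated by an equivariant differential operator $\mathcal D$ with values in scalar weight $m/2+2$. If $h_0,\dots,h_n$ are modular forms of equal weight without common zero, the functions $\mathcal D(\vartheta\log(h_i/h_j))$ are therefore single-valued, and they form a \v Cech cocycle. We control its class by means of the stratification of the Satake compactification by boundary components: the class is non-zero if $\vartheta\neq0$ vanishes on all strata of genus at most $r$.

Several ingredients are well known. The operator $\mathcal D$ expresses the first relation of a unitary lowest weight module, for which see \cite{DES} and \cite{SSW}. For $r=0$ it is the operator $\det(\partial/\partial\tau)$ from the theory of singular modular forms \cite{F3}. For $r=g-1$ our theta series are holomorphic differential forms of degree $\frac12g(g+1)-1$, of the kind studied by Freitag \cite{F2}. Detecting coherent cohomology classes by the Petersson product is a standard technique for cusp forms \cite{Ha}. Our theta series are in general not cuspidal, and the vanishing condition serves to make the relevant integral converge.

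\begin{rem}
For $g=18,19,20$ we use three dimensions of spaces of cusp forms computed by Ta\"\i bi \cite{Ta}. These three cases of Theorem~\ref{main} thus depend on Arthur's endoscopic classification, which is not used anywhere else. We do not determine the depth of $R(\Gamma_g)$ for $4\leq g\leq16$.
\end{rem}

\subsection*{Notation}\ \\
\begin{longtable}{lp{9.5cm}}
$\HH_g$ & Siegel upper half space, with points $\tau=B+iY$\\[1pt]
$G$, $K$ & $\Sp(2g,\R)$ and the stabilizer of $\mathbf i=i1_g\in\HH_g$\\[1pt]
$j(x,\tau)$ & $\det(C\tau+D)$, where $(C\ D)$ is the lower half of $x\in G$\\[1pt]
$P$ & the parabolic subgroup of $G$ defined by $C=0$\\[1pt]
$M_k(\Gamma)$, $S_k(\Gamma)$ & modular forms and cusp forms of weight $k$\\[1pt]
$R(\Gamma)$, $\fm$ & $\bigoplus_{k\geq0}M_k(\Gamma)$ and its ideal $\bigoplus_{k>0}M_k(\Gamma)$\\[1pt]
$X_S$ & the submatrix of $X$ formed by the rows with index in $S$\\[1pt]
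\end{longtable}
\addtocounter{table}{-1}

All modular forms have complex coefficients, and all Lie algebras are complexified.

\section{Theta maps and outline of the proof}

From now on we fix integers $g\geq2$ and $0\leq r\leq g-1$ such that $g+r$ is odd, and we put
$$m=g+r-1,\qquad k=\frac m2+2 .$$

\subsection{Theta maps}\label{thetamaps}
The Lie algebra $\fg=\fk\oplus\fp^+\oplus\fp^-$ of $G$ acts on $C^\infty(G)$ by differentiation on the right. Let $\chi$ be the character $\kappa\mapsto j(\kappa,\mathbf i)^{-1}$ of $K$. A function on $G$ has \emph{weight} $q$ if it transforms by $\chi^q$ under right translation by $K$. The functions of weight $q$ are those of the form
$$F^\sharp(x)=j(x,\mathbf i)^{-q}F(x\mathbf i)$$
with $F$ a function on $\HH_g$, and $F$ is holomorphic if and only if $\fp^-F^\sharp=0$.

As $m$ is even, $G$ acts unitarily on the Schwartz functions on the space of real $m\times g$ matrices by the Weil representation $\omega$. Every element of $G$ can be written as $p_\tau\kappa$ with $\kappa\in K$ and $p_\tau=\left(\begin{smallmatrix}Y^{1/2}&BY^{-1/2}\\0&Y^{-1/2}\end{smallmatrix}\right)$, and we have
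\begin{equation}\label{weil}
(\omega(p_\tau)f)(X)=\det(Y)^{m/4}e^{\pi i\tr(\tp XXB)}f(XY^{1/2}).
\end{equation}
The $K$-finite vectors are the products of a polynomial with $e^{-\pi\tr\tp XX}$. We use the following description of this $(\fg,K)$-module, known as the Fock model (\cite{KV}, \cite{Ho}). It is the ring $\cF=\C[Z]$ of polynomials in the entries of an $m\times g$ matrix $Z=(z_{ai})$. The group $K\cong \mathrm U(g)$, with $\chi$ corresponding to $\det$, acts by right translation twisted by $\chi^{m/2}$. The space $\fp^-$ acts by the operators $\Delta_{ij}=\sum_a\partial^2/\partial z_{ai}\partial z_{aj}$. Finally $\Sym\fp^+=\C[U]$, where $U=(u_{ij})$ is a symmetric $g\times g$ matrix of indeterminates, and $u\in\C[U]$ acts as multiplication by $u(\tp ZZ)$. A homogeneous polynomial $Q$ which is \emph{pluriharmonic}, that is, killed by all $\Delta_{ij}$, corresponds to the function $Q(X)e^{-\pi\tr\tp XX}$, up to a non-zero factor depending only on its degree.

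Let $W$ be the span of the $r\times r$ minors of a second symmetric $g\times g$ matrix of indeterminates $U'$. It is the irreducible representation of $\GL(g,\C)$ with highest weight $(2^r)$. We write $w_I\in W$ for the principal minor with index set $I$. We regard $W$ as a $K$-module after twisting by $\chi^{m/2}$, let $\fp^-$ act trivially on it, and form the induced module
$$\cN=\mathcal U(\fg)\otimes_{\mathcal U(\fk\oplus\fp^-)}W=\C[U]\otimes W .$$

A complex valued function $c$ on the $r$-element subsets of $\{1,\dots,m\}$ is called \emph{harmonic} if $\sum_{a\notin J}c(J\cup\{a\})=0$ for every subset $J$ with $r-1$ elements. For such a function and $w\in W$ we set
$$Q_{c,w}(Z)=\sum_{|S|=r}c(S)\,w(\tp Z_SZ_S).$$
These polynomials are pluriharmonic (Lemma~\ref{pluri}). Hence $w\mapsto Q_{c,w}$ extends to a homomorphism of $(\fg,K)$-modules $\iota_c\co\cN\to\cF$.

Let $\Lambda\subset\R^m$ be an even lattice of rank $m$ and level $N$, and let $\phi$ be a function on $(\Lambda^\vee/\Lambda)^g$. The formula
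$$\theta_{\Lambda,\phi}(f)(x)=\sum_{X\in(\Lambda^\vee)^g}\phi(X)\,(\omega(x)f)(X)$$
defines a $(\fg,K)$-homomorphism $\cF\to C^\infty(G)$. By the theta transformation formula (see \cite[Chapter~1]{An}), we have $\theta_{\Lambda,\phi}(f)(\gamma x)=\theta_{\Lambda,\phi^\gamma}(f)(x)$ for $\gamma\in\Gamma_g$. Here $\phi\mapsto\phi^\gamma$ is a linear action of $\Gamma_g$ which is trivial on $\Gamma_g(N)$ and commutes with the orthogonal group of the discriminant form $\Lambda^\vee/\Lambda$. If $\Lambda$ is unimodular, we take $\phi=1$ and write $\theta_\Lambda$.

By a \emph{theta map} we mean a finite sum
$$\Theta=\sum_\nu\theta_{\Lambda_\nu,\phi_\nu}\circ\iota_{c_\nu}\co\ \cN\longrightarrow C^\infty(G).$$
Its left translates $\Theta^\gamma$ by elements $\gamma\in\Gamma_g$ are again theta maps. Keeping only the terms with $\tp XX=T$ gives a $(\fg,K)$-homomorphism $\Theta_T$, the $T$-th Fourier coefficient of $\Theta$. Since $W$ generates $\cN$ and is stable under $\GL(g,\C)$, formula \eqref{weil} shows that $\Theta_T=0$ if and only if the numbers
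\begin{equation}\label{coeff}
a(T,w)=\sum_\nu\ \sum_{X\in(\Lambda_\nu^\vee)^g,\ \tp XX=T}\phi_\nu(X)\,Q_{c_\nu,w}(X)
\end{equation}
vanish for all $w\in W$.

We call $\Theta$ \emph{admissible} if $(\Theta^\gamma)_T=0$ for all $\gamma\in\Gamma_g$ and all $T$ of rank at most $r$. This is the vanishing along the strata of genus at most $r$ mentioned in the introduction. The vector space of admissible theta maps with $\Theta^\gamma=\Theta$ for all $\gamma\in\Gamma$ is denoted by $\cT_r(\Gamma)$.

\subsection{Admissible theta maps and cohomology}\label{statements}
The link with the depth is the following result, to which Sections \ref{relation} -- \ref{boundary} are devoted.

\begin{prop}\label{inject}
For every subgroup $\Gamma$ of finite index in $\Gamma_g$ there is an injective linear map from $\cT_r(\Gamma)$ to the degree $k$ part of the local cohomology module $H^2_\fm(R(\Gamma))$.
\end{prop}

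Admissible theta maps are constructed in Section~\ref{lattices}. In level one the outcome is

\begin{prop}\label{existone}
Suppose that $g\geq17$, $r\leq7$ and $8\mid m$. Then $\cT_r(\Gamma_g)\neq0$. As $g\to\infty$, its dimension is at least $g^{(1/4-o(1))g^2}$.
\end{prop}

In higher level we shall find

\begin{prop}\label{existlevel}
If $r\leq1$, then $\cT_r(\Gamma_g(84))\neq0$.
\end{prop}

\subsection{Local cohomology}\label{local}
We recall some facts from \cite[\S\S3.5--3.6]{BH}. Put $R=R(\Gamma)$, and choose a homogeneous system of parameters $h_0,\dots,h_n$ of $R$ whose members have a common weight $q>0$. The modules $H^i_\fm(R)$ are the cohomology groups of the complex
$$R\longrightarrow\bigoplus_iR_{h_i}\longrightarrow\bigoplus_{i<j}R_{h_ih_j}\longrightarrow\cdots,$$
in which $R$ has cohomological degree $0$. In particular
\begin{equation}\label{proj}
H^2_\fm(R)_k=H^1(\Proj R,\mathcal O(k)),
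\end{equation}
where $\mathcal O(k)$ is the sheaf associated with the shifted module $R(k)$. The depth of $R$ is the least $i$ with $H^i_\fm(R)\neq0$. Note that the $h_i$ have no common zero on $\HH_g$, because at each point some modular form of positive weight is non-zero.

\subsection{Proof of the main theorems}\label{proofmain}
Since $R(\Gamma)$ is normal of dimension at least $2$, its depth is at least $2$, with equality if and only if $H^2_\fm(R(\Gamma))\neq0$.

For Theorem~\ref{main}, let $m$ be the multiple of $8$ with $g-1\leq m\leq g+6$, and let $r=m-g+1$. Then $k=m/2+2$ is the integer in the statement. As $\cT_r(\Gamma_g)\subset\cT_r(\Gamma)$, the theorem follows from Propositions \ref{inject} and~\ref{existone} together with \eqref{proj}.

For Theorem~\ref{level}, take $r=0$ if $g$ is odd and $r=1$ if $g$ is even, and apply Propositions \ref{inject} and~\ref{existlevel}.\qed

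\section{The first relation}\label{relation}

We begin with the fact which was needed to define $\iota_c$.

\begin{lem}\label{pluri}
If $c$ is harmonic, then $Q_{c,w}$ is pluriharmonic for every $w\in W$.
\end{lem}
\begin{proof}
The space of pluriharmonic polynomials is stable under $\GL(g,\C)$ and $W$ is irreducible, so we may take $w=w_{\{1,\dots,r\}}$. Then $Q_{c,w}=\sum_Sc(S)d_S^2$, where $d_S$ is the minor of $Z$ with rows $S$ and columns $1,\dots,r$. Only the $\Delta_{ij}$ with $i,j\leq r$ have to be considered. For $|J|=r-1$, let $d_{J,i}$ be the minor with rows $J$ and columns $\{1,\dots,r\}\setminus\{i\}$. A determinant is linear in each row, and therefore
$$\Delta_{ij}Q_{c,w}=2(-1)^{i+j}\sum_{|J|=r-1}d_{J,i}\,d_{J,j}\sum_{a\notin J}c(J\cup\{a\})=0.\qedhere$$
\end{proof}

Non-zero harmonic functions exist: since $2r\leq m$, one can take the coefficients of the polynomial $\prod_{i=1}^r(t_{2i-1}-t_{2i})$.

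The action of the centre of $K$ shows that every submodule of $\cN$ is graded by the degree in $U$. A proper submodule meets $W$ trivially, so $\cN$ has a unique maximal proper submodule $\cN'$. If $c\neq0$, then $\iota_c\neq0$, as the squares $d_S^2$ are linearly independent. The image of $\iota_c$ is unitary with finite-dimensional graded pieces, hence semisimple. It follows that $\ker\iota_c=\cN'$. Consequently
\begin{equation}\label{kernel}
\ker\Theta=\cN'\quad\text{for every non-zero theta map }\Theta.
\end{equation}

Let $v$ be the coefficient of $t^r$ in $\det(U+tU')$. By Laplace expansion, $v$ is an element of $\cN=\C[U]\otimes W$ of degree $g-r$ in $U$. The group $K$ acts on it by $\chi^{m/2+2}=\chi^k$.

For $\eta\in\fp^-$ let $\partial_\eta$ be the derivation of $\Sym\fp^+$ given by
$$\partial_\eta\xi=d\chi([\eta,\xi]),\qquad\xi\in\fp^+.$$
We let it act on $\cN$ through the first factor. The pairing $d\chi([\eta,\xi])$ is a non-zero multiple of the Killing form. Hence the $\partial_\eta$ are exactly the derivations with constant coefficients. Moreover, $\fp^-$ has a basis $(\eta_a)$ such that $\partial_{\eta_a}\bar\eta_b=\beta\delta_{ab}$ for a constant $\beta\neq0$. By Euler's formula,
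\begin{equation}\label{euler}
\sum_a\bar\eta_a\,\partial_{\eta_a}v=\beta(g-r)\,v .
\end{equation}

\begin{lem}\label{singular}
The vector $v$ has the following properties.
\begin{enumerate}
\item[(i)] $v\in\cN'$.
\item[(ii)] $\partial_\eta v\notin\cN'$ for some $\eta\in\fp^-$.
\item[(iii)] $\fp^-v=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $c\neq0$ be harmonic. Summing the defining relations gives $\sum_{S\supset J}c(S)=0$ whenever $|J|<r$. Let $I\subset\{1,\dots,m\}$ have complement $I^c$. By inclusion and exclusion,
\begin{equation}\label{incl}
\sum_{S\subset I}c(S)=\sum_{J\subset I^c}(-1)^{|J|}\sum_{S\supset J}c(S)=
\begin{cases}0&\text{if }|I^c|<r,\\(-1)^rc(I^c)&\text{if }|I^c|=r.\end{cases}
\end{equation}
The Cauchy--Binet formula yields
$$\det(\tp ZZ+t\,\tp Z_SZ_S)=\sum_{|I|=g}(1+t)^{|I\cap S|}\det(Z_I)^2 ,$$
and taking the coefficient of $t^r$ we find
$$\iota_c(v)=\sum_{|I|=g}\det(Z_I)^2\sum_{S\subset I}c(S).$$
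For $r=0$ this sum is empty. For $r>0$ we have $|I^c|=r-1$, and it vanishes by \eqref{incl}. This proves (i).

Let $Z'$ consist of the first $g-1$ columns of $Z$. The same computation gives
$$\iota_c\Bigl(\frac{\partial v}{\partial u_{gg}}\Bigr)=(-1)^r\sum_{|I|=g-1}c(I^c)\det(Z'_I)^2 .$$
The squares of the minors are linearly independent, as one sees by evaluating at matrices whose columns are standard basis vectors. This proves (ii).

For (iii), note that $\eta\mapsto\eta v$ and $\eta\mapsto\partial_\eta v$ are both $K$-homomorphisms $\fp^-\otimes\chi^k\to\cN$. After removing the twist by $\chi^{m/2}$, the source is irreducible with highest weight $(2^{g-1})$. The ring $\C[U]$ is the multiplicity-free sum of the representations whose highest weight is a partition with even parts. By the Littlewood--Richardson rule, $(2^{g-1})$ occurs exactly once in $\C[U]\otimes W$, namely in $(2^{g-1-r})\otimes(2^r)$. Hence there is a constant $b$ with $\eta v=b\,\partial_\eta v$ for all $\eta$. We have $\eta v\in\cN'$ by (i), so (ii) forces $b=0$.
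\end{proof}

\section{The cocycle}\label{cocycle}

Let $\Theta$ be a theta map. Suppose that $\ell$ is a smooth function on an open subset of $G$ with
\begin{equation}\label{logtype}
\fp^-\ell=0,\qquad\zeta\ell=d\chi(\zeta)\quad\text{for }\zeta\in\fk .
\end{equation}
We define a linear map $\Theta_\ell$ from $\cN$ to the smooth functions on this open set by
$$\Theta_\ell(u\otimes w)=u\bigl(\ell\cdot\Theta(w)\bigr),\qquad u\in\Sym\fp^+,\ w\in W .$$

\begin{lem}\label{leibniz}
For $n\in\cN$, $\zeta\in\fk$ and $\eta\in\fp^-$ one has
$$\zeta\,\Theta_\ell(n)=\Theta_\ell(\zeta n)+d\chi(\zeta)\Theta(n),\qquad
\eta\,\Theta_\ell(n)=\Theta_\ell(\eta n)+\Theta(\partial_\eta n).$$
\end{lem}
\begin{proof}
For $n\in W$ both formulas follow from \eqref{logtype}. Assume that they hold for $n$, and let $\xi\in\fp^+$. By definition $\Theta_\ell$ commutes with $\fp^+$. Since $[\zeta,\xi]\in\fp^+$, we get
$$\zeta\,\Theta_\ell(\xi n)=\Theta_\ell([\zeta,\xi]n)+\xi\bigl(\Theta_\ell(\zeta n)+d\chi(\zeta)\Theta(n)\bigr)=\Theta_\ell(\zeta\xi n)+d\chi(\zeta)\Theta(\xi n).$$
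Since $[\eta,\xi]\in\fk$, we get
\begin{align*}
\eta\,\Theta_\ell(\xi n)&=\Theta_\ell([\eta,\xi]n)+d\chi([\eta,\xi])\Theta(n)+\xi\bigl(\Theta_\ell(\eta n)+\Theta(\partial_\eta n)\bigr)\\
&=\Theta_\ell(\eta\xi n)+\Theta(\partial_\eta(\xi n)).
\end{align*}
The lemma follows by induction on the degree.
\end{proof}

We apply this to $n=v$. When $\Theta_\ell(v)$ is expanded by the Leibniz rule, the terms in which $\ell$ is not differentiated add up to $\ell\,\Theta(v)$, which is zero by Lemma~\ref{singular}(i). Thus
\begin{equation}\label{expand}
\Theta_\ell(v)=\sum_\alpha(u_\alpha\ell)\,\Theta(n_\alpha),
\end{equation}
with finitely many $n_\alpha\in\cN$ and monomials $u_\alpha\in\Sym\fp^+$ of degrees between $1$ and $g-r$. In particular, $\Theta_\ell(v)$ does not change when a constant is added to $\ell$. By Lemmas \ref{singular} and~\ref{leibniz}, the function $\Psi=\Theta_\ell(v)$ solves the system
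\begin{equation}\label{system}
\zeta\Psi=k\,d\chi(\zeta)\Psi\quad(\zeta\in\fk),\qquad\eta\Psi=\Theta(\partial_\eta v)\quad(\eta\in\fp^-),
\end{equation}
in which $\ell$ no longer appears.

Now assume that $\Theta$ is invariant under $\Gamma$, and let $h_0,\dots,h_n\in M_q(\Gamma)$ be as in Section~\ref{local}. Every local branch $\ell$ of $q^{-1}\log h_i^\sharp$ satisfies \eqref{logtype}. The resulting functions $\Theta_\ell(v)$ glue to a $\Gamma$-invariant solution $\Psi_i$ of \eqref{system} on the open set where $h_i^\sharp\neq0$. It has weight $k$ because $K$ is connected. By \eqref{expand}, the product $(h_i^\sharp)^{g-r}\Psi_i$ extends smoothly to $G$.

It follows that $(h_i^\sharp h_j^\sharp)^{g-r}(\Psi_i-\Psi_j)$ is a smooth function on $\Gamma\backslash G$ of weight $k+2q(g-r)$. It is killed by $\fp^-$ on a dense open set, hence everywhere. As $g\geq2$, it corresponds to a modular form. Therefore
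$$\Psi_i-\Psi_j=f_{ij}^\sharp\qquad\text{with }f_{ij}\in\bigl(R(\Gamma)_{h_ih_j}\bigr)_k .$$
The $f_{ij}$ form a cocycle which depends linearly on $\Theta$. We denote its class by $[\Theta]\in H^2_\fm(R(\Gamma))_k$.

\begin{lem}\label{global}
If $[\Theta]=0$, then \eqref{system} has a smooth solution $\Psi$ on $\Gamma\backslash G$.
\end{lem}
\begin{proof}
Write $f_{ij}=f_i-f_j$ with $f_i\in(R(\Gamma)_{h_i})_k$. The functions $\Psi_i-f_i^\sharp$ solve \eqref{system} and agree on overlaps. Their domains cover $G$, since the $h_i$ have no common zero.
\end{proof}

\section{Behaviour at the boundary}\label{boundary}

Let $\mathfrak S\subset G$ be the preimage of Siegel's fundamental domain for $\Gamma_g$. For $x\in\mathfrak S$ write $x\mathbf i=B+iY$, and let $y_1,\dots,y_g$ be the diagonal entries of $Y$. By reduction theory \cite[Kapitel~I]{F3}, the matrix $B$ is bounded and
$$\tfrac{\sqrt3}2\leq y_1\leq\dots\leq y_g,\qquad|y_{ij}|\leq\tfrac12y_i\quad(i<j).$$
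Furthermore, $Y$ lies between two fixed positive multiples of $\mathrm{diag}(y_1,\dots,y_g)$.

\begin{lem}\label{decay}
Let $\Theta$ be admissible and $n\in\cN$. There is $\delta>0$ such that
$$|\Theta(n)|\ll\det(Y)^{m/4}e^{-\delta y_{r+1}}\quad\text{on }\mathfrak S .$$
\end{lem}
\begin{proof}
By admissibility, the terms with $\rk X\leq r$ can be omitted from the series for $\Theta(n)$. For a $K$-finite vector $f$ we have $|(\omega(\kappa)f)(X)|\ll e^{-\tr\tp XX}$, uniformly in $\kappa\in K$. Let $X^1,\dots,X^g$ be the columns of $X$. By \eqref{weil}, each remaining term is
$$\ll\det(Y)^{m/4}\exp\Bigl(-2\delta'\sum_iy_i\|X^i\|^2\Bigr)$$
for a fixed $\delta'>0$. As $\rk X>r$, some column $X^i$ with $i>r$ is a non-zero lattice vector. So half of the exponent gives a factor $e^{-\delta y_{r+1}}$, and the other half gives a series which is bounded on $\mathfrak S$.
\end{proof}

\begin{lem}\label{growth}
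Let $\Theta\in\cT_r(\Gamma)$, and let $\Psi$ be a smooth solution of \eqref{system} on $\Gamma\backslash G$. Then $|\Psi|\ll\det(Y)^{k/2}$ on $\mathfrak S$.
\end{lem}
\begin{proof}
The local branches $\ell$ of $-\log j(x,\mathbf i)$ satisfy \eqref{logtype}. They give a solution $\Psi_\infty=\Theta_\ell(v)$ of \eqref{system} on all of $G$. Left translation by an element of $P$ changes $\ell$ only by a constant. Hence the functions $u_\alpha\ell$ in \eqref{expand} are left $P$-invariant, and they are bounded because $G=PK$. Thus $\Psi_\infty$ is invariant under $\Gamma\cap P$, and $|\Psi_\infty|\ll\det(Y)^{m/4}$ on $\mathfrak S$ by Lemma~\ref{decay}.

The difference $\Psi-\Psi_\infty$ is of the form $F^\sharp$, where $F$ is holomorphic on $\HH_g$ and transforms with weight $k$ under $\Gamma\cap P$. The Koecher principle needs only this invariance (see \cite[Kapitel~I, \S3]{F3}; the proof applies to any subgroup of finite index in $\Gamma_g\cap P$). It shows that $F$ is bounded on the fundamental domain. Since $|F^\sharp|=\det(Y)^{k/2}|F|$ and $m/4<k/2$, the lemma follows.
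\end{proof}

\begin{lem}\label{integrable}
The function $\det(Y)^{k/2+m/4}e^{-\delta y_{r+1}}$ is integrable on $\mathfrak S$ for every $\delta>0$.
\end{lem}
\begin{proof}
We have $k/2+m/4=(g+r+1)/2$, and the invariant measure on $\HH_g$ is $\det(Y)^{-g-1}dB\,dY$. Integration over the off-diagonal entries of $Y$ contributes at most $\prod_iy_i^{g-i}$. We are left with
$$\int e^{-\delta y_{r+1}}\prod_{i=1}^gy_i^{(g+r+1)/2-i}\,\frac{dy_i}{y_i}.$$
In the coordinates $t_0=y_1\geq\sqrt3/2$ and $t_j=y_{j+1}/y_j\geq1$, where $1\leq j<g$, this becomes
$$\int e^{-\delta t_0t_1\cdots t_r}\prod_{j=0}^{g-1}t_j^{(g-j)(r-j)/2}\,\frac{dt_j}{t_j}.$$
The exponent of $t_j$ is negative for $j>r$, and the exponential factor ensures convergence in $t_0,\dots,t_r$.
\end{proof}

Letting $t_j$ tend to infinity means approaching the stratum of genus $j$. So the strata on which admissible theta maps are required to vanish are exactly those at which the exponent is not negative.

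\begin{proof}[Proof of Proposition~\ref{inject}]
Let $\Theta\in\cT_r(\Gamma)$ satisfy $[\Theta]=0$, and let $\Psi$ be as in Lemma~\ref{global}. With the basis $(\eta_a)$ of Section~\ref{relation}, put
$$\psi_a=\Theta(\partial_{\eta_a}v)=\eta_a\Psi .$$
Then
\begin{equation}\label{parts}
\eta_a(\Psi\,\overline{\psi_a})=|\psi_a|^2+\Psi\,\overline{\Theta(\bar\eta_a\partial_{\eta_a}v)} .
\end{equation}

The quotient $\Gamma\backslash G$ is covered by finitely many sets $\gamma\mathfrak S$ with $\gamma\in\Gamma_g$. Lemmas \ref{decay} and~\ref{growth} apply to $\Theta^\gamma\in\cT_r(\gamma^{-1}\Gamma\gamma)$ and to the function $x\mapsto\Psi(\gamma x)$. By Lemma~\ref{integrable}, the function $\Psi\overline{\psi_a}$ and both terms on the right of \eqref{parts} are integrable on $\Gamma\backslash G$.

A left-invariant Riemannian metric on $G$ induces a complete metric on $\Gamma\backslash G$. Hence there are compactly supported smooth functions $0\leq\rho_s\leq1$ such that $\rho_s\to1$ pointwise and $\eta_a\rho_s\to0$ uniformly. The integral of $\eta_a(\rho_s\Psi\overline{\psi_a})$ is zero, by invariance of the measure. Passing to the limit, we see that the integral of \eqref{parts} is zero as well.

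We now sum over $a$. By \eqref{euler}, the last terms of \eqref{parts} add up to a multiple of $\Psi\,\overline{\Theta(v)}$, which vanishes. Therefore $\sum_a\int|\psi_a|^2=0$, so that $\Theta(\partial_\eta v)=0$ for all $\eta\in\fp^-$. By Lemma~\ref{singular}(ii) and \eqref{kernel}, this is only possible if $\Theta=0$.
\end{proof}

\begin{rem}
The role of admissibility can be seen in the degenerate case $g=1$, $m=r=0$. There the theta series is the constant $1$, and \eqref{system} is solved by a multiple of the non-holomorphic Eisenstein series of weight $2$. For the similar behaviour of Eisenstein series of weight $(g+3)/2$ in higher genus, see \cite{Sh}.
\end{rem}

\section{Lattices}\label{lattices}

We first assume that $8\mid m$ and consider theta maps $\Theta=\sum_\nu\theta_{\Lambda_\nu}\circ\iota_{c_\nu}$ with all $\Lambda_\nu$ even unimodular. They are invariant under $\Gamma_g$. To such a sum we attach the theta series of genus $r$
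$$\vartheta(\tau)=\sum_\nu\sum_{X\in\Lambda_\nu^r}\Bigl(\sum_Sc_\nu(S)\det(X_S)^2\Bigr)e^{\pi i\tr(\tp XX\tau)},\qquad\tau\in\HH_r .$$
For $r=0$ this is a number. For $r\geq1$ it lies in $S_k(\Gamma_r)$, by Lemma~\ref{pluri} and \cite[Kapitel~III, \S3]{F3}.

\begin{lem}\label{genusr}
If $\vartheta=0$, then $\Theta$ is admissible.
\end{lem}
\begin{proof}
The vanishing of $a(T,w)$ for all $w$ depends only on the $\GL(g,\Z)$-class of $T$. If $\rk T\leq r$, we may thus assume that $T$ is zero outside its upper left $r\times r$ block. Then the last $g-r$ columns of every $X$ in \eqref{coeff} vanish. So $a(T,w_{\{1,\dots,r\}})$ is a Fourier coefficient of $\vartheta$, and $a(T,w)=0$ for all other minors $w$.
\end{proof}

We shall use harmonic functions adapted to a partition of $\{1,\dots,m\}$ into blocks $\Omega_1,\dots,\Omega_s$ of sizes $n_1,\dots,n_s$. The \emph{type} of an $r$-element subset $S$ is the vector $\mathbf j=(|S\cap\Omega_i|)_i$. A \emph{block function} is a harmonic function $c$ whose value $c(S)=c(\mathbf j)$ depends only on the type.

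\begin{lem}\label{block}
Assume that $n_1\geq r$.
\begin{enumerate}
\item[(i)] There is a unique block function with prescribed values on the types with $j_1=0$.
\item[(ii)] If $c$ is a block function, then $Q_{c,w}(X)$ depends only on the matrices $\tp X_{\Omega_i}X_{\Omega_i}$.
\item[(iii)] Let $c$ be a block function and $\mathbf j$ a type. Suppose that $I$ indexes $r$ linearly independent columns of $X$, of which $j_i$ lie in $\R^{\Omega_i}$ for each $i$. Then $Q_{c,w_I}(X)=c(\mathbf j)\,w_I(\tp XX)$.
\end{enumerate}
\end{lem}
\begin{proof}
A function of the type is harmonic if and only if
$$\sum_i(n_i-j_i)\,c(\mathbf j+\mathbf e_i)=0$$
for all $\mathbf j$ with $0\leq j_i\leq n_i$ and $\sum j_i=r-1$. As $n_1-j_1>0$, these equations express each value $c(\mathbf j+\mathbf e_1)$, exactly once, by values at types with smaller first entry. This gives (i).

By the Cauchy--Binet formula, the sum of $w(\tp X_SX_S)$ over all $S$ of type $\mathbf j$ is the coefficient of $\prod t_i^{j_i}$ in $w(\sum_it_i\,\tp X_{\Omega_i}X_{\Omega_i})$. This gives (ii). In the situation of (iii), $w_I(\tp X_SX_S)$ vanishes unless $S$ has type $\mathbf j$, and the sum over all $S$ is $w_I(\tp XX)$.
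\end{proof}

Linear relations between ordinary theta series now give admissible theta maps.

\begin{lem}\label{sums}
Let $M_1,\dots,M_t$ be pairwise non-isomorphic even unimodular lattices of rank $n$, where $r\leq n\leq\min(g,m-r)$. Suppose that their theta series of genus $r$ satisfy a linear relation with coefficients $b_1,\dots,b_t$. Put $\Lambda_\nu=E_8^{(m-n)/8}\oplus M_\nu$, and let $c$ be the block function for this decomposition with $c(0,r)=1$. Then
$$\Theta=\sum_\nu b_\nu\,\theta_{\Lambda_\nu}\circ\iota_c$$
is admissible. It is non-zero if $b_\nu\neq0$ for some $M_\nu$ which has no summand $E_8$.
\end{lem}
\begin{proof}
Let $T_1,T_2$ be symmetric $r\times r$ matrices. The number of $X\in\Lambda_\nu^r$ whose two components have Gram matrices $T_1$ and $T_2$ is a representation number of $M_\nu$ times a factor independent of $\nu$. By Lemma~\ref{block}(ii) and the linear relation, we have $\vartheta=0$. Hence $\Theta$ is admissible.

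Suppose that $M_\nu$ has no summand $E_8$. Let $T$ be a Gram matrix of $M_\nu$, extended by zeros to size $g$. If $X\in\Lambda_\mu^g$ satisfies $\tp XX=T$, its columns span a unimodular sublattice isomorphic to $M_\nu$. This is an orthogonal summand of $\Lambda_\mu$. The decomposition of a definite lattice into indecomposable sublattices is unique, so the summand lies in $M_\mu$. Thus it equals $M_\mu$, and $\mu=\nu$. By Lemma~\ref{block}(iii), the coefficient $a(T,w_{\{1,\dots,r\}})$ is a positive multiple of $b_\nu$.
\end{proof}

Four genera are not covered by this construction. For them we use Niemeier lattices \cite[Chapter~16]{CS}.

\begin{lem}\label{niemeier}
If $m=24$ and $4\leq r\leq7$, so that $18\leq g\leq21$, then $\cT_r(\Gamma_g)\neq0$.
\end{lem}

\begin{table}
\caption{\label{tab}Five Niemeier lattices and their test systems}
$$
\begin{array}{c|c|c|c}
\nu&\text{root system of }\Lambda_\nu&\Sigma_\nu&\text{parameters of }c_\nu\\\hline
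1&D_{16}+E_8&E_8&1\\
2&D_{10}+E_7+E_7&E_7+E_7&\lfloor r/2\rfloor+1\\
3&A_{17}+E_7&E_7&1\\
4&A_{15}+D_9&D_9&1\\
5&D_7+A_{11}+E_6&A_8+E_6&\min(r,6)+1
\end{array}
$$
\end{table}

\begin{proof}
Consider the lattices $\Lambda_1,\dots,\Lambda_5$ of Table~\ref{tab}. We place each of them in $\R^{24}$ in such a way that the irreducible components of its root system, in the order listed, span coordinate blocks. The first block has size at least $7\geq r$. Let $c_\nu$ be a block function for $\Lambda_\nu$, subject to $c_2(0,a,b)=c_2(0,b,a)$. By Lemma~\ref{block}(i), the number of free parameters is as in the table. The total is $11,12,14,14$ for $r=4,5,6,7$.

We claim that $\Theta=\sum_\nu\theta_{\Lambda_\nu}\circ\iota_{c_\nu}$ is non-zero unless all $c_\nu$ vanish. Let $\nu$ be minimal with $c_\nu\neq0$, and choose a type $\mathbf j$ with $j_1=0$ and $c_\nu(\mathbf j)\neq0$. The root system $\Sigma_\nu$ has rank at most $14$. Let $T$ be its Cartan matrix, extended by zeros to size $g$.

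An irreducible root system embeds in a single component. Moreover, a system of type $E$ does not embed in one of type $A$ or $D$, and $D_9$ does not embed in one of type $A$. Comparing ranks, we see that $\Sigma_\nu$ does not embed in $\Lambda_\mu$ for $\mu>\nu$. We also see that every embedding in $\Lambda_\nu$ sends the components of $\Sigma_\nu$, in the order listed, to the blocks following the first, up to interchanging the two copies of $E_7$ when $\nu=2$.

Let $I$ be a set of $r$ simple roots of $\Sigma_\nu$ distributed over the components according to $\mathbf j$. Such a set exists because $r\leq7$. By Lemma~\ref{block}(iii) and the symmetry of $c_2$, the coefficient $a(T,w_I)$ is a positive multiple of $c_\nu(\mathbf j)$. This proves the claim.

Here $k=14$, and $S_{14}(\Gamma_r)$ has dimension $3,3,9,9$ for $r=4,5,6,7$. The first value is due to Poor and Yuen \cite{PY} and the others to Ta\"\i bi \cite{Ta}. Hence $\vartheta=0$ for some non-zero choice of $(c_\nu)$, and Lemma~\ref{genusr} applies.
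\end{proof}

\begin{proof}[Proof of Proposition~\ref{existone}]
If $g=17$, then $m=16$ and $r=0$. If $22\leq g\leq25$, then $m=24$ and $r\leq3$. In both cases we apply Lemma~\ref{sums} with $n=16$. The lattices $E_8^2$ and $D_{16}^+$ have the same theta series in genus at most $3$ (\cite{Kn}), and $D_{16}^+$ is indecomposable. The cases $18\leq g\leq21$ are Lemma~\ref{niemeier}.

If $g\geq26$, then $m\geq32$, and we apply Lemma~\ref{sums} with $n=24$. By Borcherds, Freitag and Weissauer \cite{BFW}, a non-trivial linear combination of the genus $12$ theta series of the $24$ even unimodular lattices of rank $24$ is a cusp form. The same combination vanishes in every genus up to $11$. It cannot involve only $E_8^3$ and $E_8\oplus D_{16}^+$, since just one of these contains $D_9$. Hence it involves a lattice without summand $E_8$.

To bound the dimension for large $g$, take $n=m-8$, and let $M_1,\dots,M_t$ represent all even unimodular lattices of rank $n$ without summand $E_8$. Lemma~\ref{sums} embeds the space of linear relations between their theta series of genus $r$ in $\cT_r(\Gamma_g)$. So
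$$\dim\cT_r(\Gamma_g)\geq t-\dim M_{n/2}(\Gamma_r),$$
and the last term grows polynomially in $n$ because $r\leq7$. The mass of the even unimodular lattices of rank $n$ is given in terms of Bernoulli numbers by
$$\mu_n=\frac{|B_{n/2}|}{n}\prod_{j=1}^{n/2-1}\frac{|B_{2j}|}{4j}=n^{(1/4+o(1))n^2}$$
(see \cite[Chapter~16]{CS}). The lattices with a summand $E_8$ contribute at most $\mu_{n-8}$ to it. Thus $t\geq\mu_n-\mu_{n-8}=(1-o(1))\mu_n$, and the bound follows since $n=g+O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{existlevel}]
The lattice $\Lambda=\sqrt{42}\,\Z^2\oplus\sqrt2\,\Z^{m-2}$ is even of level $84$. For $p=3,7$, the $p$-part $V_p$ of $\Lambda^\vee/\Lambda$ is a plane over $\mathbb F_p$ whose quadratic form is a non-zero multiple of $x^2+y^2$, and so is anisotropic. The group $H=\mathrm O(V_3)\times\mathrm O(V_7)$ acts on $\Lambda^\vee/\Lambda$, trivially on the $2$-part. Let $\varepsilon\co H\to\{\pm1\}$ be the product of the two determinants. Put
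$$X_0=\tfrac1{\sqrt{42}}(\mathbf e_1,\mathbf e_2,0,\dots,0)\in(\Lambda^\vee)^g .$$
The class of $X_0$ has trivial stabilizer in $H$. Define $\phi$ by $\phi(hX_0)=\varepsilon(h)$ on the orbit of this class and by $\phi=0$ elsewhere. If $r=0$, let $c=1$. If $r=1$, let $c$ take the values $1$ and $-1$ on $\{1\}$ and $\{2\}$, and $0$ otherwise. The theta map $\Theta=\theta_{\Lambda,\phi}\circ\iota_c$ is invariant under $\Gamma_g(84)$.

For every $\gamma\in\Gamma_g$, the function $\phi^\gamma$ transforms under $H$ by $\varepsilon$. If $\rk X\leq1$, the columns of $X$ generate a cyclic group, so their images in $V_3$ lie on a line. This line is fixed pointwise by a reflection, and hence $\phi^\gamma(X)=0$. Thus $\Theta$ is admissible.

Finally let $T=\tp X_0X_0$. The elements $X\in(\Lambda^\vee)^g$ with $\tp XX=T$ arise from $X_0$ by the eight signed permutations of $\mathbf e_1$ and $\mathbf e_2$. The four which interchange the coordinates change the $2$-part of the class of $X_0$, so they give $\phi(X)=0$. The four diagonal ones act as elements of $H$ with the same determinant on $V_3$ and $V_7$, so they give $\phi(X)=1$. Hence $a(T,1)=4$ if $r=0$, and $a(T,w_{\{1\}})=4/42$ if $r=1$. In either case $\Theta\neq0$.
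\end{proof}

\end{document}
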